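\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\ph}{\varphi}
\newcommand{\ch}{\mathit{ch}}

\title{Edge-colouring 1-planar graphs with maximum degree nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2011, Zhang and Wu proved that the edges of a 1-planar graph with maximum degree $\Delta\geq 10$ can be coloured with $\Delta$ colours. This fails for each $2\leq\Delta\leq 7$, and Zhang and Liu conjectured that it holds for all $\Delta\geq 8$. We prove the conjecture for $\Delta=9$. The main new tool is an analysis of the vertices of a critical graph at which Vizing's adjacency lemma holds with equality. Only the case $\Delta=8$ of the conjecture remains open.
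\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By Vizing's theorem, a proper edge-colouring of a simple graph with maximum degree $\Delta$ needs either $\Delta$ or $\Delta+1$ colours. The graph is accordingly said to be of {\em class one} or {\em class two}; see \cite{SSTF,survey} for the large literature on telling the two apart. Vizing \cite{Viz65} showed that planar graphs with $\Delta\geq 8$ are of class one, and Sanders and Zhao \cite{SZ} and L.~Zhang \cite{LZhang} extended this to $\Delta=7$.

We study the same question for {\em 1-planar} graphs, which have a drawing in the plane where no edge is crossed more than once \cite{Ringel}. X.~Zhang and Wu \cite{ZW} proved that they are of class one if $\Delta\geq 10$. Zhang and Liu \cite{ZL1} conjectured that $\Delta\geq 8$ suffices. This would be best possible, since there are 1-planar graphs of class two for each $2\leq \Delta\leq 7$ \cite{Viz65,XZhang}. To our knowledge, the cases $\Delta=8,9$ have been proved only under additional hypotheses, for example when adjacent triangles are forbidden \cite{ZL1} or (for $\Delta=9$) when 5-cycles with a chord are forbidden \cite{ZL2}. We settle the case $\Delta=9$, which together with \cite{ZW} gives the following.

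\begin{theorem}
\label{thm:main}
Every simple 1-planar graph with maximum degree $\Delta\geq 9$ has a proper edge-colouring with $\Delta$ colours.
\end{theorem}

A 1-planar graph has average degree less than 8. Hence the theorem would follow from Vizing's conjecture that critical graphs have average degree more than $\Delta-1$, but to our knowledge this is open for $\Delta=9$ (see \cite{CLMZ} for small values of $\Delta$). We use a charging scheme on a drawing instead. Its main difficulty is that vertices of degree 8 need not have any charge of their own, yet must support neighbours of degree 5 and 6. The most heavily loaded vertices are those with as few neighbours of degree 9 as Vizing's adjacency lemma permits. We prove new adjacency lemmas for such vertices (Lemmas~\ref{lem:tight} and~\ref{lem:two}). They show that certain triangles are absent, which forces large faces in the drawing, and these faces supply the missing charge.

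\paragraph{Preliminaries}
All graphs are finite and simple. A {\em colouring} is a proper edge-colouring with 9 colours. A graph is {\em critical} if it has maximum degree 9 and no colouring, while all its proper subgraphs have one. Every class two graph with maximum degree 9 has a critical subgraph, so we must show that no critical graph is 1-planar. From now on $G$ is a critical graph.

We write $d(v)$ for the degree and $N[v]$ for the closed neighbourhood of $v$. A {\em $k$-vertex} or {\em $k$-neighbour} is one of degree $k$. A vertex is {\em major} if it has degree 9, and {\em minor} otherwise. Let $\delta(z)$ be the smallest degree of a neighbour of $z$, and let $m(z)$ be the number of minor neighbours of $z$.

\begin{lemma}[Vizing's adjacency lemma \cite{Viz65}]
\label{lem:VAL}
Adjacent vertices have degree sum at least 11, and every vertex $z$ has at least $\max\{2,10-\delta(z)\}$ major neighbours. In particular $m(z)\leq d(z)+\delta(z)-10$.
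\end{lemma}

We use this lemma without further mention. Call $z$ {\em tight} if it has exactly $10-\delta(z)$ major neighbours; this implies $\delta(z)\leq 8$. We also need the following known results, stated here for $\Delta=9$.

\begin{lemma}
\label{lem:known}
The following hold in $G$.
\begin{enumerate}
\itemsep -2pt
\item[(a)] {\em (Sanders and Zhao \cite{SZ})} Let $x,v$ be distinct neighbours of $z$ with $d(x)+d(z)+d(v)\leq 19$. Then $z$ and $v$ have at most $d(x)+d(z)-12$ common neighbours other than $x$.
\item[(b)] {\em (Luo, Miao and Zhao \cite{LMZ})} Every 3-vertex $x$ has two major neighbours whose only neighbour of degree at most 7 is $x$.
\item[(c)] {\em (Luo, Miao and Zhao \cite{LMZ})} Let $x$ be a 4-vertex without 7-neighbours. If some major neighbour of $x$ has three neighbours of degree at most 7, then each other neighbour of $x$ has no neighbour of degree at most 7 except $x$.
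\item[(d)] {\em (Cao, Luo, Miao and Zhao \cite[Lemma 2.11]{CLMZ})} If $x,z$ are adjacent 6-vertices, then $z$ has four major neighbours that have no neighbour of degree at most 7 outside $\{x,z\}$.
\end{enumerate}
\end{lemma}

\paragraph{Fans and brooms}
Let $zx$ be an edge and $\ph$ a colouring of $G-zx$. A vertex {\em misses} a colour if no incident edge has that colour. A vertex set is {\em elementary} if no two of its vertices miss the same colour. If $v$ misses $\alpha$ or $\beta$, then its component in the subgraph coloured $\alpha$ and $\beta$ is a (possibly trivial) path, the {\em $(\alpha,\beta)$-path from $v$}. To {\em swap} this path is to exchange the two colours on it.

The {\em fan} $F$ at $z$ is the smallest set of neighbours of $z$ that contains $x$, and that contains $u$ whenever $\ph(zu)$ is missed by a vertex of $F$. Let $B$ be the set of colours missed by $z$, and $M$ the set of colours missed by some vertex of $F$. Put $D=B\cup M$, and let $C$ be the set of remaining colours.

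\begin{lemma}[see \cite{SSTF}]
\label{lem:fan}
The set $F\cup\{z\}$ is elementary. If $\beta\in B$ and $f\in F$ misses $\alpha$, then the $(\alpha,\beta)$-path from $z$ ends at $f$.
\end{lemma}

So $M$ consists of the colours of the edges from $z$ to $F-x$, and $C$ of the colours of the edges from $z$ to its neighbours outside $F$. Since $x$ and $z$ miss $10-d(x)$ and $10-d(z)$ colours,
\begin{equation}
\label{eq:C}
|C|\leq d(x)+d(z)-11 .
\end{equation}
Also $|F|-1=|M|=10-d(x)+\sum_{u\in F-x}(9-d(u))$. If $x$ is minor, this gives
\begin{equation}
\label{eq:F}
\#\{\mbox{major vertices of }F\}\;=\;10-d(x)+\sum_{u\in F-x,\ u\text{ minor}}(8-d(u)).
\end{equation}

The last known result that we need concerns so-called brooms.

\begin{lemma}[Cao, Chen, Jing, Stiebitz and Toft \cite{survey}; see also \cite{CLMZ}]
\label{lem:broom}
Let $z$ be minor, let $\ph$ be a colouring of $G-zx$, and let $u$ be a neighbour of $z$ such that $x$ misses $\ph(zu)$. Let $X$ be the smallest set that contains $x,z,u$, and that contains a neighbour $v$ of $u$ whenever $\ph(uv)$ is missed by a vertex of $X$. Then $X$ is elementary.
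\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Neighbourhoods in critical graphs}

The results of this section hold in every critical graph $G$ and do not involve a drawing.

\subsection{Edges between minor vertices}

We begin with two consequences of the results above.

\begin{corollary}
\label{cor:broom}
In the setting of Lemma~\ref{lem:broom}, the set $N[u]\setminus\{x,z\}$ contains at most $d(x)+d(z)-11$ minor vertices.
\end{corollary}
\begin{proof}
Exactly $c=d(x)+d(z)-11$ colours are missed by neither $x$ nor $z$. Say $k$ of them are missed in $X$. As $X$ is elementary, $X\setminus\{x,z\}$ has at most $k$ minor vertices. The edges from $u$ to vertices outside $X$ use only the other $c-k$ colours.
\end{proof}

Call a major vertex {\em generous} if its minor neighbours consist of one or two 6-vertices and at most one 8-vertex.

\begin{corollary}
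\label{cor:66}
Let $x,z$ be adjacent 6-vertices.
\begin{enumerate}
\itemsep -2pt
\item[(a)] If $w$ is adjacent to both, then $N[w]$ contains at most three minor vertices.
\item[(b)] The vertex $z$ has at least three generous neighbours. It has four if it has a neighbour $y\neq x$ with $d(y)\leq 7$.
\end{enumerate}
\end{corollary}
\begin{proof}
In a colouring of $G-zx$, exactly one colour $\gamma$ appears at both $x$ and $z$. One of $wz,wx$ is not coloured $\gamma$, so (a) follows from Corollary~\ref{cor:broom}, with $x$ and $z$ exchanged if necessary.

By the same corollary, each of the four vertices of Lemma~\ref{lem:known}(d) is generous unless its edge to $z$ has colour $\gamma$. If $y$ exists, then $zy$ has colour $\gamma$. Otherwise $y\in F$, and the elementary set $\{x,z,y\}$ would miss at least $4+4+2$ colours. This proves (b).
\end{proof}

\subsection{Recolouring outside a fan}

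Fix an edge $zx$ and a colouring $\ph$ of $G-zx$. We use two operations.

A {\em free swap} is a swap of an $(\eta,\beta)$-path that avoids $z$, where $\beta\in B$. By Lemma~\ref{lem:fan} it changes no missing colours in $F\cup\{z\}$, so it preserves $F,B,M$ and $C$. If $\eta\in D$, then it also preserves all edges with colours in $C$, and the number of colours of $D$ that each vertex misses.

Suppose $v\notin F\cup\{z\}$ misses $\eta\in D$ or $\beta\in B$. Then the $(\eta,\beta)$-path from $v$ avoids $z$, again by Lemma~\ref{lem:fan}. The transpositions $(\eta\ \beta)$ generate all permutations of $D$. So if $v$ misses at least two colours of $D$, then free swaps within $D$ can make it miss any two prescribed colours of $D$.

For $\gamma\in C$, a {\em $\gamma$-sequence} is a sequence $t_1,\dots,t_k$ of distinct neighbours of $z$ outside $F$ such that $\ph(zt_1)=\gamma$ and $t_i$ misses $\ph(zt_{i+1})$ for $i<k$. If $t_k$ misses some $\beta\in B$, we can {\em shift} the sequence: give $zt_i$ the old colour of $zt_{i+1}$ for $i<k$, and give $zt_k$ the colour $\beta$. Afterwards $z$ misses $\gamma$, while $F$, $M$ and all edges with colours in $M$ are unchanged.

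\begin{observation}
\label{obs:short}
Let $u\in F-x$ be adjacent to $v\notin F\cup\{z\}$, and suppose that $v$ misses $\alpha=\ph(zu)$. Then $\gamma=\ph(uv)$ is not in $B$, and no $\gamma$-sequence ends at a vertex that misses a colour of $B$.
\end{observation}
\begin{proof}
If $\gamma\in B$, then the $(\alpha,\gamma)$-path from $z$ is $z,u,v$. It does not end in $F$, contrary to Lemma~\ref{lem:fan}. The second claim reduces to the first by a shift.
\end{proof}

The first half of the next lemma is a version for fans of the lemma of Kostochka and Stiebitz on Kierstead paths with four vertices (see \cite{SSTF}).

\begin{lemma}
\label{lem:outside}
Let $u\in F-x$ be adjacent to $v\notin F\cup\{z\}$, and suppose that $v$ misses at least two colours of $D$. Then $\gamma=\ph(uv)$ is in $C$, and no $\gamma$-sequence ends at a vertex that misses a colour of $D$.
\end{lemma}
\begin{proof}
Free swaps within $D$ affect neither the hypothesis nor the conclusion. So we may assume that $v$ misses $\alpha=\ph(zu)$ and some $\beta\in B$. By Observation~\ref{obs:short}, $\gamma\notin B$. If $\gamma\in M$, swap the $(\gamma,\beta)$-path from $v$. Then $uv$ has colour $\beta$ and $v$ still misses $\alpha$, contradicting the observation. Hence $\gamma\in C$.

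Suppose a $\gamma$-sequence ends at a vertex $t$ that misses $\eta\in D$. By the observation $t$ does not miss $\beta$. Swap the $(\eta,\beta)$-path from $t$. Now $t$ misses $\beta$. Also $v$ still misses $\alpha$, because if $\eta=\alpha$ then $v$ was not on the path. This again contradicts the observation.
\end{proof}

As a first application we exclude one configuration around a vertex that is not tight.

\begin{lemma}
\label{lem:555}
Let $z$ be a major vertex with exactly three minor neighbours, all of degree 5. Then one of them has at most one common neighbour with $z$.
\end{lemma}
\begin{proof}
Call them $x,v,v'$, suppose that the claim fails, and take a colouring $\ph$ of $G-zx$. Since $z$ has only six major neighbours, (\ref{eq:F}) shows that $F$ consists of $x$ and five major vertices. So $|D|=6$, $B=\{\beta\}$ and $C=\{\ph(zv),\ph(zv'),\gamma\}$ for some $\beta,\gamma$. Each of $v,v'$ misses at least two colours of $D$.

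No two 5-vertices are adjacent, and just one major neighbour of $z$ lies outside $F$. So $v$ has a neighbour $u\in F-x$. By Lemma~\ref{lem:outside} we have $\ph(uv)\in C$, and also $\ph(uv)\neq\ph(zv')$, since $v'$ by itself is a $\ph(zv')$-sequence. Hence $\ph(uv)=\gamma$. Likewise $\ph(u'v')=\gamma$ for some $u'\in F-x$. In particular, each of $v,v'$ misses at least three colours of $D$.

We arrange that $v$ and $v'$ both miss the colour missed by $z$. If they miss a common colour of $D$, this takes at most two free swaps within $D$. Otherwise they miss complementary triples of $D$. Then one of them, say $v$, misses $\beta$, and the fourth colour missed by $v'$ is $\ph(zv)$. In this case recolour $zv$ with $\beta$, and rename the old colour of $zv$ as $\beta$.

In both cases $F$ is unchanged and $uv,u'v'$ still have colour $\gamma$, so $v$ and $v'$ each still miss at least three colours of $D$. One of them, say $v$, is not on the $(\gamma,\beta)$-path from $z$. Swap the $(\gamma,\beta)$-path from $v$. Now $uv$ has colour $\beta$ and $v$ misses at least two colours of $D$, contradicting Lemma~\ref{lem:outside}.
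\end{proof}

\subsection{Tight vertices}

Throughout this subsection, $z$ is tight and $x$ is a neighbour of $z$ with $d(x)=\delta(z)$. By (\ref{eq:F}), in {\em every} colouring of $G-zx$ the fan $F$ contains all major neighbours of $z$, and all vertices of $F-x$ have degree at least 8.

\begin{lemma}
\label{lem:tight}
In every colouring of $G-zx$, a vertex $v\notin F\cup\{z\}$ that is adjacent to a major neighbour $u$ of $z$ misses at most one colour of $D$.
\end{lemma}
\begin{proof}
Suppose not. Then $d(v)\leq 7$, and we may assume that $v$ misses $\alpha=\ph(zu)$ and some $\beta\in B$. By Lemma~\ref{lem:outside}, $\gamma=\ph(uv)\in C$. Take a longest $\gamma$-sequence $t_1,\dots,t_k$. As $t_k\notin F$, it is minor and misses some colour $\eta$. By Lemma~\ref{lem:outside} we have $\eta\in C$, so by maximality $\eta=\ph(zt_j)$ for some $j<k$.

Assume first that $j\geq 2$. Then $\eta\neq\gamma$, and both $t_{j-1}$ and $t_k$ miss $\eta$. If the $(\eta,\beta)$-path from $t_{j-1}$ avoids $z$, swap it and cut off the sequence after $t_{j-1}$. Otherwise the $(\eta,\beta)$-path from $t_k$ avoids both $z$ and $t_{j-1}$, and we swap that path. Either way we get a $\gamma$-sequence whose last vertex misses $\beta$, while $v$ still misses $\alpha$ and $uv$ still has colour $\gamma$. This contradicts Observation~\ref{obs:short}.

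So $j=1$, that is, $t_k$ misses $\gamma$. The $(\alpha,\gamma)$-path $P$ from $v$ begins with $v,u,z,t_1$. Swap $P$, and use primes for the resulting colouring and its sets. Since $z$ is tight, we still have $u\in F'$ and $v\notin F'$. Hence $\gamma=\ph'(zu)\in M'$, and $v$ misses the two colours $\gamma,\beta\in D'$. Lemma~\ref{lem:outside} now gives $\alpha=\ph'(uv)\in C'$.

Let $f$ be the vertex of $F$ that misses $\alpha$ under $\ph$. When $F$ is built up from $x$, the vertex $f$ enters before $u$. So $f$ is reached without using $\alpha$ or $\gamma$, and therefore $f\in F'$. Since $\alpha\notin M'$, the vertex $f$ no longer misses $\alpha$, which means that $P$ ends at $f$. Thus only $v$ and $f$ changed their missing colours, and $F'=F$. But then $t_1,\dots,t_k$ is an $\alpha$-sequence for $\ph'$ whose last vertex misses $\gamma\in D'$. This contradicts Lemma~\ref{lem:outside}.
\end{proof}

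\begin{corollary}
\label{cor:tight}
Assume $d(x)+d(z)\geq 12$, and let $v\notin\{x,z\}$ be adjacent to a major neighbour of $z$. Then $d(v)\geq 19-d(x)-d(z)$, and the inequality is strict if $v$ is adjacent to $z$.
\end{corollary}
\begin{proof}
Take any colouring of $G-zx$. If $v\in F$ then $d(v)\geq 8$. Otherwise $v$ misses at most $|C|+1$ colours, and at most $|C|$ if it is adjacent to $z$. Now use (\ref{eq:C}).
\end{proof}

\begin{lemma}
\label{lem:two}
At most one neighbour $v\neq x$ of $z$ has degree at most 6 and is adjacent to a major neighbour of $z$.
\end{lemma}
\begin{proof}
Suppose that $v,v'$ are two such vertices. Then $d(x)\leq 6$. So in every colouring of $G-zx$ we have $|M|\geq 4$, $|C|\leq 4$ and $v,v'\notin F$. By Lemma~\ref{lem:tight}, each of $v,v'$ misses at most one colour of $D$, and hence at least two colours of $C$.

Choose the colouring to maximize the number of colours of $D$ missed by $v$ plus the number missed by $v'$. Fix $\beta\in B$. We may assume that neither $v$ nor $v'$ misses $\beta$: while one of them does, swap the $(\mu,\beta)$-path from it for some $\mu\in M$ that neither misses.

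If $v$ or $v'$ misses $\gamma\in C$, then it is the other end of the $(\gamma,\beta)$-path from $z$, since otherwise a free swap would improve the colouring. So $v$ and $v'$ miss no common colour of $C$. It follows that $|C|=4$, that $v$ and $v'$ miss complementary pairs of $C$, and that each misses exactly one colour of $D$. By (\ref{eq:C}), $z$ is major, so $B=\{\beta\}$. Say $v$ misses $\gamma_1,\gamma_2\in C$ and $\eta\in M$.

For $i=1,2$ let $t_i$ be the neighbour of $z$ with $\ph(zt_i)=\gamma_i$. It lies outside $F$, so it is minor, and it is not $v$. We claim that $t_i$ is the other end of the $(\eta,\beta)$-path from $v$. As $t_1\neq t_2$, this is a contradiction.

First, $t_i$ does not miss $\beta$. Otherwise we could recolour $zt_i$ with $\beta$, after which $v$ would miss $\eta\in M$ and $\gamma_i\in B$, contrary to Lemma~\ref{lem:tight}. Let $\kappa$ be a colour missed by $t_i$, chosen in $M$ if $t_i=v'$. The $(\kappa,\beta)$-path from $z$ ends in $F$ if $\kappa\in M$, and in $\{v,v'\}$ if $\kappa\in C$. So the $(\kappa,\beta)$-path $Q$ from $t_i$ avoids $z$. If $Q$ does not end at $v$, then swapping $Q$ and recolouring $zt_i$ with $\beta$ gives the same contradiction as before. So $Q$ ends at $v$, and $v$ misses $\kappa$. Since $Q$ avoids $z$, we have $\kappa\notin C$. Hence $\kappa=\eta$, as claimed.
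\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical graphs are not 1-planar}

We first turn Euler's formula into charges on the vertices of a 1-planar drawing, with negative sum. We then show that in a critical graph these charges could be redistributed so that none is negative.

\subsection{Corners in 1-planar drawings}

Let $H$ be a connected 1-planar graph with minimum degree at least 3. Fix a 1-planar drawing, where as usual edges with a common endpoint do not cross. Turning each crossing into a vertex of degree 4 gives a simple connected plane graph in which no two crossings are adjacent. By a {\em face} we mean a face of this plane graph, and its {\em length} is the length of its boundary walk.

A {\em corner} at a vertex $v$ of $H$ is the angle between two consecutive edges at $v$. It is {\em big} if its face has length at least 4. Otherwise its face is a triangle, and we call it a {\em kite corner} if this triangle has a crossing and {\em plain} if not. So a plain corner lies between two uncrossed edges, and a kite corner between a crossed and an uncrossed edge. A vertex is {\em open} if it has a big corner, and {\em closed} otherwise.

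Give the value 0 to kite corners, 3 to plain corners and 9 to big corners, with one exception: a corner between two crossed edges in a face of length at least 5 has value 21. The {\em initial charge} of a vertex $v$ is
$$\ch(v)=9(d_H(v)-8)+\mbox{(sum of the values of the corners at $v$)}.$$
The exception serves 3-vertices with two crossed edges. Biedl and Wittnebel \cite{BW} observed that simplicity forces a large region at such a vertex, and that this yields extra charge.

\begin{lemma}
\label{lem:euler}
$\sum_{v\in V(H)}\ch(v)\leq -144$.
\end{lemma}
\begin{proof}
Say there are $n$ vertices, $e$ edges, $c$ crossings and $f$ faces, so that $n-e-c+f=2$. For a face, let $\ell$ be its length and $r$ its number of corners at vertices of $H$. Summing over faces gives $\sum\ell=2e+4c$ and $\sum r=2e$. Therefore
$$\sum_v (d_H(v)-8)+\sum_{\text{faces}}(2\ell+r-8)=-8(n-e-c+f)=-16 .$$
It remains to show that the values in a face sum to at most $9(2\ell+r-8)=9r+18(\ell-4)$. Equality holds if $\ell\leq 4$. For $\ell\geq 5$ we need $12p\leq 18(\ell-4)$, where $p$ is the number of corners of value 21. This holds because $p\leq 1$ if $\ell=5$, and $p\leq \ell/2$ if $\ell\geq 6$.
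\end{proof}

A neighbour $v$ of $z$ is a {\em firm} neighbour of $z$ if neither of the two corners {\em at $v$} next to the edge $vz$ is big, and a {\em loose} neighbour otherwise. It is a {\em heavy} neighbour of $z$ if $v$ is closed, $vz$ is uncrossed, and one of these two corners is a kite corner. Heavy neighbours are firm. If $z$ is closed and $zv$ is uncrossed, then both faces at $zv$ are triangles, so $v$ is firm.

\begin{lemma}
\label{lem:closed}
Let $z$ be a vertex of $H$.
\begin{enumerate}
\itemsep -2pt
\item[(a)] If $z$ is closed and has $k$ crossed edges, then it has $d_H(z)-2k$ plain corners and at least three uncrossed edges.
\item[(b)] If $z$ is closed and $v$ is a firm neighbour, then $z$ and $v$ have at least two common neighbours. If also $d_H(z)=9$, then these pairs can be chosen to be different for different $v$.
\item[(c)] If $v$ is a heavy neighbour of $z$, then $z$ and $v$ have at least two common neighbours, and at least three if $z$ is closed.
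\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each crossed edge at $z$ lies between two kite corners, which gives the count. Let $za_1,\dots,za_q$ be the uncrossed edges in cyclic order, so $q\geq d_H(z)/2$ and $q\geq 2$. Between $za_i$ and $za_{i+1}$ there is either a plain corner, whose face contains an uncrossed edge $a_ia_{i+1}$, or a single edge, which is crossed by an edge $a_ia_{i+1}$. If $q=2$, this gives two different edges with the same ends. So $q\geq 3$.

(b) If $v=a_i$, take $\{a_{i-1},a_{i+1}\}$. Otherwise $zv$ is crossed by some $a_ia_{i+1}$. Both corners at $v$ next to $vz$ are then kite corners, so we can take $\{a_i,a_{i+1}\}$. For $q\geq 5$ all these pairs are different.

(c) The vertex $z$ is a firm neighbour of the closed vertex $v$. The proof of (b) gives two common neighbours, both joined to $v$ by uncrossed edges. Let $vb$ be a crossed edge that forms a kite corner with $vz$. The edge crossing it ends at $z$. If $z$ is closed, then both corners at $z$ next to that edge are kite corners, so $b$ is a third common neighbour.
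\end{proof}

By Lemma~\ref{lem:closed}(a), a closed vertex of odd degree has a plain corner, a closed 4-vertex has at least two, and a closed 3-vertex has three. This gives the following lower bounds on $\ch(v)$.
\begin{center}
\begin{tabular}{l|rrrrrrr}
$d_H(v)$ & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
$v$ closed & $-36$ & $-30$ & $-24$ & $-18$ & $-6$ & 0 & 12\\
$v$ open & $-36$ & $-27$ & $-18$ & $-9$ & 0 & 9 & 18
\end{tabular}
\end{center}

\subsection{The charging scheme}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\Delta\geq 10$ is in \cite{ZW}. So suppose that some critical graph $G$ is 1-planar. Delete all 2-vertices and let $H$ be a component of what remains. A neighbour of a 2-vertex is major and has no other minor neighbour, so its degree drops to 8. All other vertices keep their degree. Define the initial charges from a drawing of $H$. We will show that their sum is non-negative, contrary to Lemma~\ref{lem:euler}. Degrees, and all notions based on them, continue to refer to $G$.

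\medskip\noindent{\bf Step 0: Set some vertices aside.}
The neighbours of 2-vertices have non-negative charge, and we set them aside.

Next let $xy$ be an edge of $H$ with minor ends and $d(x)+d(y)=11$, and let $K=N[x]\cup N[y]$. In a colouring of $G-xy$, every colour at $x$ is missed by $y$ and vice versa. By Corollary~\ref{cor:broom}, $x$ and $y$ are the only minor vertices that lie in $K$ or have a neighbour in $K$ (this is also in \cite{SZ,LZhang}). So different edges of this kind give disjoint sets $K$, and these contain no neighbour of a 2-vertex. The degrees of $x,y$ are $\{3,8\}$, $\{4,7\}$ or $\{5,6\}$. Hence $\ch(x)+\ch(y)\geq -42$, while $K$ has at least five major vertices, each with charge at least 12. So $K$ has positive total charge, and we set it aside.

Call the other vertices of $H$ {\em active}. All neighbours of an active minor vertex are active, and so are all minor neighbours of an active vertex. From now on we consider only active vertices. The table applies to them with $d_H(v)=d(v)$, and
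\begin{equation}
\label{eq:12}
\mbox{adjacent active minor vertices have degree sum at least 12.}
\end{equation}

\medskip\noindent{\bf Step 1: Move charge.}
Let $s(z)$ be the number of neighbours of $z$ of degree at most 6. Each vertex $z$ with $d(z)\geq 7$ pays its minor neighbours $v$ as follows.
\begin{itemize}
\itemsep -1pt
\item $d(v)=8$. A major $z$ pays 2 if $\delta(z)\leq 7$, and $\frac{12}{7}$ otherwise.
\item $d(v)=7$. A major $z$ pays 2 if it is tight, and $2.4$ otherwise. An 8-vertex pays $0.4$.
\item $d(v)=6$. A generous $z$ pays $4.5$. Any other $z$ pays 3 if $v$ is a firm neighbour, except that a 7-vertex pays nothing if $v$ has a 6-neighbour.
\item $d(v)=5$. The vertex $z$ pays 5 if $v$ is a heavy neighbour, $4.5$ if $v$ is firm but not heavy, and $2.5$ if $v$ is loose.
\item $d(v)=4$. The vertex $z$ pays $8$, $7.5$ or $6$ if $s(z)=1$, $2$ or $3$, respectively. This payment is {\em reduced} by 3 if $s(z)\geq 2$, $z$ is closed and $v$ is loose.
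\item $d(v)=3$. After its other payments, $z$ divides all its remaining charge equally among its 3-neighbours. (Here $z$ is major by (\ref{eq:12}).)
\end{itemize}
There are no other payments. We show that every active vertex ends with non-negative charge. By Lemmas~\ref{lem:known}(a) and~\ref{lem:closed}(b) we have the following.
\begin{quote}
$(*)$ Let $z$ be closed and let $x$ be a neighbour with $d(x)+d(z)\leq 13$. Then every neighbour $v\neq x$ of $z$ that has $d(v)\leq 6$ and is not adjacent to $x$ is loose.
\end{quote}
If $d(x)\leq 5$, then the non-adjacency is automatic by (\ref{eq:12}).

\medskip\noindent{\bf Step 2: Major vertices.}
Let $z$ be major. Recall that $m(z)\leq\delta(z)-1$, with equality exactly if $z$ is tight. We check that $z$ pays at most 12 if it is closed, and at most 18 if it is open, to neighbours of degree at least 4.
\begin{itemize}
\item $\delta(z)\geq 7$. Then $z$ pays at most $7\cdot\frac{12}{7}$, $6\cdot 2$ or $5\cdot 2.4$, each of which is 12.

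\item $\delta(z)=6$. A generous $z$ pays at most 11. Otherwise each payment is at most 3, so we may assume that $z$ is closed and $m(z)=5$. Then $z$ is tight and only firm 6-neighbours get more than 2. We are done unless there are at least three of them.

In that case, the 6-neighbours of $z$ are pairwise non-adjacent by Corollary~\ref{cor:66}(a), and $z$ has at most two other minor neighbours. By Lemma~\ref{lem:closed}(b), all firm 6-neighbours but at most one are adjacent to a major neighbour of $z$. Two such vertices, with a third 6-neighbour as $x$, contradict Lemma~\ref{lem:two}.

\item $\delta(z)=5$, and $z$ has exactly one 5-neighbour $x$. Then $z$ pays at most 14, and at most 11 if $m(z)\leq 3$. So assume that $z$ is closed and $m(z)=4$. It pays at most $5+3+2+2$ unless it has two firm 6-neighbours. These would be adjacent neither to each other (Corollary~\ref{cor:66}(a)) nor to $x$. By Lemma~\ref{lem:closed}(b), each would then be adjacent to a major neighbour of $z$, contradicting Lemma~\ref{lem:two}.

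\item $\delta(z)=5$, $z$ has at least two 5-neighbours, and $m(z)\leq 3$. Then $z$ pays at most 15, so assume that it is closed. By Lemmas~\ref{lem:known}(a) and~\ref{lem:closed}(c), no 5-neighbour is heavy. If there are three 5-neighbours, then one is loose by Lemmas~\ref{lem:555} and~\ref{lem:closed}(b). So $z$ pays at most $4.5+4.5+3$.

\item $\delta(z)=5$, $z$ has at least two 5-neighbours, and $m(z)=4$. No 5-neighbour $v$ is adjacent to a major neighbour of $z$, by Corollary~\ref{cor:tight} with another 5-neighbour as $x$. So all common neighbours of $v$ and $z$ have degree 7 or 8.

Let $z$ be open. With at most three 5-neighbours it pays at most $3\cdot5+3$. With four, none is heavy by Lemma~\ref{lem:closed}(c), and it pays at most $4\cdot 4.5$.

Let $z$ be closed. If all 5-neighbours are loose, it pays at most $4\cdot 3$. Otherwise Lemma~\ref{lem:closed}(b) shows that $z$ has two neighbours of degree 7 or 8, and that only one of its two 5-neighbours is firm. So it pays at most $5+2.5+2+2$.

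\item $\delta(z)=4$. If $s(z)=1$, then $z$ pays at most $8+2+2$ or $8+2.4$. Let $s(z)\geq 2$. An open $z$ pays at most $7.5+7.5+2$ or $3\cdot 6$. For closed $z$ use $(*)$. With one 4-neighbour it pays at most $7.5+2.5+2$ or $6+2.5+2.5$. With several, they are all loose, and it pays at most $4.5+4.5+2$ or $3\cdot 3$.

\item $\delta(z)=3$. Then $z$ has at most one minor neighbour of degree at least 4, and pays it at most $7.5$.
\end{itemize}

\medskip\noindent{\bf Step 3: Vertices of degree 8.}
Such a vertex $z$ has $\ch(z)\geq 0$, and $\ch(z)\geq 9$ if it is open. It receives at least $\frac{12}{7}(10-\delta(z))$, and $m(z)\leq\delta(z)-2$. If $\delta(z)\geq 8$, it pays nothing.
\begin{itemize}
\item $\delta(z)=7$. It pays at most $5\cdot 0.4<\frac{36}{7}$.

\item $\delta(z)=6$. It receives at least $\frac{48}{7}>6.8$ and pays at most 12, so assume that it is closed. With at most two firm 6-neighbours it pays at most $3+3+0.4+0.4=6.8$.

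So suppose that it has at least three. Its 6-neighbours are pairwise non-adjacent by Corollary~\ref{cor:66}(a). If $m(z)=4$, then $z$ is tight, and by Lemma~\ref{lem:closed}(b) each firm 6-neighbour is adjacent to a major neighbour of $z$. This contradicts Lemma~\ref{lem:two}. So $m(z)=3$ and $z$ pays 9. By Lemma~\ref{lem:closed}(b), two of its five major neighbours have a 6-neighbour. Hence it receives at least $2\cdot 2+3\cdot\frac{12}{7}>9$.

\item $\delta(z)=5$. It receives at least $\frac{60}{7}>8$ and pays at most 15, so assume that it is closed. By $(*)$ it pays at most $5+0.4+0.4$ if it has one 5-neighbour, and at most $3\cdot 2.5$ if it has several.

\item $\delta(z)=4$. It receives at least $\frac{72}{7}>10$ and pays at most 15, so assume that it is closed. By $(*)$ it pays at most $8+0.4$, $7.5+2.5$ or $4.5+4.5$.
\end{itemize}

\medskip\noindent{\bf Step 4: Vertices of degree 7.}
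Such a vertex $z$ has $\ch(z)\geq -6$, and $\ch(z)\geq 0$ if it is open. If $\delta(z)\geq 7$, it pays nothing. It then has either at least three major neighbours, or two major neighbours and five 8-neighbours, so it receives at least 6.

Now let $\delta=\delta(z)\in\{5,6\}$. We claim that $z$ receives at least $2.4(10-\delta)$. If $z$ is not tight, it receives at least $2(11-\delta)$, which is enough. So let $z$ be tight, let $x$ be a $\delta$-neighbour, and take a colouring $\ph$ of $G-zx$. There are $10-\delta$ neighbours $u$ of $z$ such that $x$ misses $\ph(zu)$. They lie in $F-x$, so they have degree 8 or 9.

If such a $u$ is major, then $m(u)\leq\delta-2$ by Corollary~\ref{cor:broom}. By Corollary~\ref{cor:tight}, its neighbours other than $x$ and $z$ have degree at least $12-\delta\geq\delta$, so $\delta(u)\geq\delta$. Hence $u$ is not tight and pays $2.4$. If $u$ has degree 8, it pays $0.4$. Thus $z$ gets 2 from each of its $10-\delta$ major neighbours, and a further $0.4$ from each $u$. This proves the claim.

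If $\delta=6$, then $z$ receives at least $9.6$ and pays at most 9. If it is closed, it pays at most 3: by $(*)$, a firm 6-neighbour that has no 6-neighbour must be the only 6-neighbour of $z$. If $\delta=5$, then $z$ receives at least 12 and pays at most 10. If it is closed, then by $(*)$ it pays at most 5. In all cases it ends with non-negative charge.

\medskip\noindent{\bf Step 5: Vertices of degree 4, 5 and 6.}
These vertices pay nothing. Let $v$ be one of them, with $b$ big corners. Then $v$ is a loose neighbour of at most $2b$ vertices.
\begin{itemize}
\item $d(v)=6$. Here $\ch(v)\geq -18+9b$. If $v$ has no 6-neighbour, it receives at least $18-6b$. Otherwise Corollary~\ref{cor:66}(b) gives three generous neighbours, which suffices if $b\geq 1$. If $b=0$, then either $v$ has four generous neighbours and receives at least 18, or it has five neighbours of degree at least 8 and receives at least $3\cdot 4.5+2\cdot 3>18$.

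\item $d(v)=5$. Here $v$ receives at least $22.5-4b$. This suffices if $b\geq 1$, as $\ch(v)\geq -27+9b$. It also suffices if $b=0$ and $v$ has at least three plain corners. Otherwise $v$ is closed with exactly one plain corner. Then $v$ is a heavy neighbour along each of its three uncrossed edges, and it receives $3\cdot 5+2\cdot 4.5=24$.

\item $d(v)=4$. All neighbours of $v$ have degree at least 8. Suppose that one of them, $z$, has $s(z)=3$. Then $z$ is major, and by Lemma~\ref{lem:known}(c) the other three pay 8 each. So $v$ receives at least 27, and 30 if it is closed.

Otherwise $v$ receives at least $30-3j$, where $j\leq 4$ is the number of reduced payments. Each of these arrives along a crossed edge next to a big corner of $v$. So the table settles $j\leq 1$, and if $b\geq 2$ then $\ch(v)\geq -18$ settles every $j$. It remains to consider $b=1$ and $j=2$. Then both edges of the big corner are crossed. The other two edges are therefore uncrossed and form a plain corner, so $\ch(v)\geq -24$.
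\end{itemize}

\medskip\noindent{\bf Step 6: Vertices of degree 3.}
Let $d(v)=3$. Each neighbour of $v$ is major and has at most one other minor neighbour. By Lemma~\ref{lem:known}(b), two of the neighbours $z$ pay at least $\ch(z)-2$ to $v$. The third pays at least $\ch(z)-7.5$ if $v$ is its only 3-neighbour. Otherwise it pays $\ch(z)/2$, and then $vz$ lies in no triangle by Lemma~\ref{lem:known}(a).

So $v$ receives at least $10+10+4.5=24.5$. Each neighbour $z$ for which $vz$ lies in a triangle raises this bound by $\ch(z)-12$. An open neighbour raises it by at least $4.5$ in any case. We distinguish cases by the big corners of $v$.
\begin{itemize}
\item There are three. Then $\ch(v)\geq -18$.

\item There are two. Then $\ch(v)\geq -27$. The third corner has an uncrossed edge, which borders a face of length at least 4. Its other end is open, so $v$ receives at least 29.

\item There is none. Then $v$ has three plain corners and $\ch(v)=-36$. Each neighbour $z$ has at least two plain corners, so it is open or has at least three. Hence $\ch(z)\geq 18$, and $v$ receives at least $42.5$.

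\item There is exactly one, say between $va$ and $vb$. Let $vc$ be the third edge.

If $va$ and $vb$ are uncrossed, then $a$ and $b$ are open. Either both corners next to $vc$ are plain, or $vc$ is crossed by an edge $ab$. So both $va$ and $vb$ lie in triangles, and $v$ receives at least $36.5$, while $\ch(v)=-36$.

If, say, $va$ is uncrossed and $vb$ is crossed, then $vc$ is uncrossed and forms a plain corner with $va$. So $\ch(v)=-33$ and $\ch(a)\geq 21$, and $v$ receives at least $33.5$.

If $va$ and $vb$ are both crossed, then both corners next to $vc$ are kite corners. So $va$ and $vb$ are crossed by two different edges $ca'$ and $cb'$, and $a'\neq b'$ because $H$ is simple. The boundary of the face of the big corner passes in turn through $a'$, a crossing, $v$, a crossing and $b'$. It therefore has length at least 5, the corner has value 21, and $\ch(v)=-24$.
\end{itemize}

So every active vertex ends with non-negative charge, and the vertices set aside have non-negative total charge. This contradicts Lemma~\ref{lem:euler}.
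\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}

We have not settled the last case of the conjecture of Zhang and Liu: is every 1-planar graph with maximum degree 8 of class one? Our scheme relies on vertices of maximum degree having positive charge, and this can fail for $\Delta=8$. The same obstacle arises for planar graphs with $\Delta=6$, and we expect that a different idea is needed.

One may also ask whether the drawing is needed at all for $\Delta=9$. Lemmas~\ref{lem:tight} and~\ref{lem:two} hold in every critical graph. Can they be extended far enough, in particular to vertices that are nearly tight, to show that every critical graph with maximum degree 9 has average degree at least 8?

\begin{thebibliography}{99}
\itemsep 0pt

\bibitem{BW} T.~Biedl and J.~Wittnebel. Matchings in 1-planar graphs with large minimum degree. {\em J. Graph Theory} 99, 2022. arXiv:1911.04603.

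\bibitem{survey} Y.~Cao, G.~Chen, G.~Jing, M.~Stiebitz and B.~Toft. Graph edge coloring: a survey. {\em Graphs Combin.} 35:33--66, 2019.

\bibitem{CLMZ} Y.~Cao, R.~Luo, Z.~Miao and Y.~Zhao. The average degree of edge chromatic critical graphs with maximum degree seven. {\em J. Graph Theory}, 2023. arXiv:2301.02140.

\bibitem{LMZ} R.~Luo, L.~Miao and Y.~Zhao. The size of edge chromatic critical graphs with maximum degree 6. {\em J. Graph Theory} 60:149--171, 2009.

\bibitem{Ringel} G.~Ringel. Ein Sechsfarbenproblem auf der Kugel. {\em Abh. Math. Sem. Univ. Hamburg} 29:107--117, 1965.

\bibitem{SZ} D.~P. Sanders and Y.~Zhao. Planar graphs of maximum degree seven are class I. {\em J. Combin. Theory Ser. B} 83:201--212, 2001.

\bibitem{SSTF} M.~Stiebitz, D.~Scheide, B.~Toft and L.~M. Favrholdt. {\em Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}. Wiley, 2012.

\bibitem{Viz65} V.~G. Vizing. Critical graphs with given chromatic class. {\em Diskret. Analiz} 5:9--17, 1965.

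\bibitem{LZhang} L.~Zhang. Every planar graph with maximum degree 7 is of class 1. {\em Graphs Combin.} 16:467--495, 2000.

\bibitem{XZhang} X.~Zhang. Class two 1-planar graphs with maximum degree six or seven. arXiv:1104.4687, 2011.

\bibitem{ZL1} X.~Zhang and G.~Liu. On edge colorings of 1-planar graphs without adjacent triangles. {\em Inform. Process. Lett.} 112:138--142, 2012.

\bibitem{ZL2} X.~Zhang and G.~Liu. On edge colorings of 1-planar graphs without chordal 5-cycles. {\em Ars Combin.} 104:431--436, 2012.

\bibitem{ZW} X.~Zhang and J.-L. Wu. On edge colorings of 1-planar graphs. {\em Inform. Process. Lett.} 111:124--128, 2011.

\end{thebibliography}

\end{document}
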